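# Wall-crossing for monotone and mixed double Hurwitz numbers by the cycle lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Hahn's genus zero wall-crossing theorem for mixed monotone and strictly monotone double Hurwitz numbers, including his start and end conditions. We contract each monotone chain of the cut-and-join tree to a vertex. By the cycle lemma, this vertex has the same weight in every chamber. The wall-crossing for the Hurwitz numbers is then a single product, obtained by cutting one edge. Arbitrary start and end conditions need one more step, the deletion of one inequality. We also give a short proof of piecewise polynomiality in every genus.

## 1. Statements

### 1.1 The counting problem

Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be lists of positive integers with the same sum $d$. Divide $\{1,\dots,d\}$ into consecutive *blocks* $B_1,\dots,B_m$ with $|B_l|=\mu_l$. Let $\sigma$ permute each block cyclically in increasing order. Permutations are composed from right to left.

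Fix $p,q,r\ge0$ with $b=p+q+r=2g-2+m+n$. A *factorisation* is a sequence of transpositions $\tau_t=(a_t\ s_t)$, with $a_t<s_t$ and $1\le t\le b$, together with a labelling of the cycles of $\tau_b\cdots\tau_1\sigma$ by $1,\dots,n$. We require that cycle $j$ has length $\nu_j$, that $\langle\sigma,\tau_1,\dots,\tau_b\rangle$ is transitive, and that
$$s_1\le\dots\le s_p<s_{p+1}<\dots<s_{p+q}.$$
The first $p+q$ transpositions are *monotone* and the last $r$ are *free*. Let $M_{p,q,r}(\mu;\nu)$ be the number of factorisations. For $pq=0$, the corresponding Hurwitz number is $M_{p,q,r}/(\mu_1\cdots\mu_m)$; see [DK, Ha]. Like Hahn, we work with $M_{p,q,r}$.

Call the labelled parts of $\mu$ *sources*, those of $\nu$ *sinks*, and both *ends*. For a set $Z$ of ends, let $\mu_Z,\nu_Z$ be the corresponding sublists and put $\lambda_Z=|\mu_Z|-|\nu_Z|$. When $Z$ is nonempty and proper, $\lambda_Z$ is a *resonance form*. A *chamber* is a region on which all resonance forms have prescribed nonzero signs.

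**Conventions.** Except in Theorem 4 and Section 5, we assume $g=0$, $pq=0$ and $m+n\ge3$. Put $\varepsilon=0$ in the weak case $q=0$, and $\varepsilon=1$ in the strict case $p=0$. Write
$$[x]_k=\begin{cases}x(x+1)\cdots(x+k-1)&(\varepsilon=0),\\ x(x-1)\cdots(x-k+1)&(\varepsilon=1).\end{cases}$$
In either case $r$ determines $p$ and $q$, and we collect the counts as
$$M=\sum_r M_{p,q,r}\,\frac{u^r}{r!}.$$
Products of these generating polynomials account for the shuffles of free transpositions.

### 1.2 Start and end conditions

The *tail* of a monotone $\tau_t$ with $s_t\in B_l$ is the number $z$ of points of $B_l$ that are at least $s_t$. Hahn's *counter* is $c=\mu_l+1-z$.

The last transposition $\tau_t$ that meets a final cycle gives that sink a *birth label*. The label is $\infty$ if $\tau_t$ is free. Otherwise, let $s_t\in B_l$ have tail $z$. The label is $(l,z,\bullet)$ if the cycle contains $s_t$, and $(l,z,\circ)$ if it does not. An *end condition* on a sink says whether $\infty$ is allowed and gives, for each $l$ and each colour $\bullet,\circ$, an interval $(\alpha,\beta]$ of allowed tails.

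The first transposition $\tau_t$ that meets $B_l$ is of one of three kinds:

- *own*: monotone, with $s_t\in B_l$;
- *later*: monotone, with $s_t$ in a later block;
- *free*.

A *start condition* on source $l$ says which of the last two kinds are allowed. It also gives an *allowance* $0\le\zeta_l\le\mu_l$, an upper bound for the tail in the first kind. Thus $\zeta_l=0$ forbids the first kind, and $\zeta_l=\mu_l$ is no restriction.

These include all six types of condition in [Ha]:

| Start | Meaning | End | Allowed birth labels |
|---|---|---|---|
| $(1,l)$ | $\zeta_l=0$; later allowed | $(1,l,i)$ | $(l,z,\circ)$, any $z$ |
| $(2,l,c)$ | $\zeta_l=\mu_l+1-c$; later allowed | $(2,l,c,i)$ | $(l,\mu_l+1-c,\bullet)$ |
| $(3,l)$ | $\zeta_l=0$; free allowed | $(3,i)$ | $\infty$ |

The colours occur in Hahn's description by graphs but not in his description by permutations. Our definition covers both readings.

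We also write $M$ for the count subject to given conditions. The conditions are *counter-free* if each $\zeta_l$ is $0$ or $\mu_l$, and the end conditions ignore tails and colours. Imposing no conditions is a special case.

### 1.3 Previous results

Let $C_+$ and $C_-$ be adjacent chambers, separated by the wall $\delta=\lambda_X=0$, with $\delta>0$ on $C_+$. Let $Y$ be the complement of $X$. Both $X$ and $Y$ contain a source and a sink. The only resonance forms proportional to $\delta$ are $\lambda_X=\delta$ and $\lambda_Y=-\delta$. Every other form has the same sign on $C_+$ and $C_-$.

Write $P_C$ for the polynomial representing $M$ on a chamber $C$. The main theorem of [Ha] says that, for any start and end conditions, *$P_{C_+}-P_{C_-}$ is a sum of products of factors $\delta$ and two or three polynomials of the same kind with smaller data.* The sums include sums over counters. His proof uses coloured monodromy graphs, five overlapping cases, and corrections for overcounting.

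Two points in this statement need care.

First, "smaller" must mean that none of $p,q,r$ increases and their sum decreases. The inequality $r'<r$ printed in [Ha] is impossible when $r=0$.

Second, with counters $M$ need not be polynomial on a whole chamber. Take $m=1$, $n=2$, $p=1$ and start condition $(2,1,3)$. There is only one chamber, and the count is
$$\min(\mu_1-2,\nu_1)+\min(\mu_1-2,\nu_2).$$
This is $\mu_1$ if $\nu_1,\nu_2\ge2$, but $\mu_1-1$ if $\nu_1=1$ and $\nu_2\ge3$. For fixed counters we therefore define $P_C$ to be the polynomial that agrees with $M$ on $C$ when all resonance forms are large in absolute value. We prove that it exists. It equals Hahn's polynomial whenever the latter exists. We also treat counters as variables.

For simple double Hurwitz numbers, piecewise polynomiality is due to Goulden, Jackson and Vakil [GJV]. The genus zero wall-crossing formula is due to Shadrin, Shapiro and Vainshtein [SSV]. Cavalieri, Johnson and Markwig [CJM] proved it with trees, and another tree formula appears in [DPS].

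For mixed monotone numbers, piecewise polynomiality is due to Goulden, Guay-Paquet and Novak [GGN]. Hahn, Kramer and Lewański [HKL] obtained polynomiality and wall-crossing in all genera, including the strict case, using the semi-infinite wedge. Hahn and Lewański [HL] gave a proof by tropical flows with Gromov–Witten vertex weights, extended to weighted Hurwitz numbers in [HOW]. These later wall-crossing formulas concern other refinements than start and end conditions. We do not reprove their higher genus cases.

### 1.4 Results

A *tree* will mean a tree on the following totally ordered vertex set: the sources $1,\dots,m$, then $r$ *free vertices*, then the $n$ sinks. Free vertices have degree 3 and sinks have degree 1. Sources may have any degree. A source of degree 1 is *idle*.

Direct each edge $e$ from its earlier to its later vertex. Give it weight $w_e=\lambda_Z$, where $Z$ is the set of ends on the side of its earlier vertex. The tree is *positive* if every $w_e>0$. Let $w(T)$ be the product of the weights of the edges that do not end in a sink.

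**Theorem 1.** *Without conditions,*
$$M_{p,q,r}(\mu;\nu)=\sum_{T\text{ positive}}w(T)\prod_{l=1}^m[\mu_l]_{\deg l-1}.\tag{1}$$
*Counter-free conditions only restrict the set of trees. In particular, for such conditions $M$ is polynomial on each whole chamber.*

**Theorem 2.** *For counter-free conditions,*
$$\begin{aligned}P_{C_+}-P_{C_-}&=\delta\,P(\mu_X;\nu_X,\delta)\,P(\mu_Y;\nu_Y,-\delta)\\&=P(\mu_X;\nu_X,\delta)\,P(\delta,\mu_Y;\nu_Y).\end{aligned}\tag{2}$$
*In the factors, the old ends keep their conditions and the new ends have none.*

Every resonance form of a factor is a resonance form of the original problem. We use the chamber determined by $C_+$ for a factor containing $\delta$, and the one determined by $C_-$ for the factor containing $-\delta$.

**Theorem 3 (Hahn's theorem, explicit form).** *For arbitrary start and end conditions,*
$$P_{C_+}-P_{C_-}=\mathrm{Out}_X(\infty)\,\mathrm{In}_Y(\infty)+(F_X-G_X)-(F_Y-G_Y).\tag{3}$$
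*Here $\mathrm{Out}$ and $\mathrm{In}$ are counts of the same kind with smaller data. The expressions $F$ and $G$, given in (5) and (6), are sums of products of two and of three such counts. The terms indexed by $X$ are computed for $\delta>0$, and $F_Y-G_Y$ for $\delta<0$; the results are then continued as polynomials.*

**Theorem 4.** *For all $g,p,q,r$, the count $M_{p,q,r}$ without conditions is polynomial on each chamber. The polynomials are computed by a finite rewriting procedure.*

For $g>0$, the method of [Ha] gives only quasi-polynomials on a finer subdivision.

**What is new.** I have not found (1) or (2) in the literature outside the simple case [CJM, SSV]. The new step is to sum over all orderings of a chain *before* crossing the wall. This makes the chamber dependence inside the chains disappear.

The standard permutation $\sigma$, the chains and the counters come from [DK, Ha]. Cutting an edge is the argument of [CJM], and cutting a chain is Hahn's idea. In our proof of Theorem 3 the cases are disjoint, so nothing is overcounted. No result of these papers is used in the proofs, and no characters, Fock space or Ehrhart theory are needed.

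## 2. The tree formula

Let $l$ be a source of degree $k+1$ in a tree. Order its edges as $e_1,\dots,e_{k+1}$. Put $x_i=w_{e_i}$ if $e_i$ enters $l$, and $x_i=-w_{e_i}$ if it leaves $l$. Equivalently, $x_i=\lambda_Z$, where $Z$ is the set of ends in the branch through $e_i$. Put
$$\omega_i=\mu_l+x_1+\dots+x_i,$$
so that $\omega_0=\mu_l$ and $\omega_{k+1}=0$.

A *schedule* at $l$ is such an ordering together with integers $z_1,\dots,z_k$ satisfying
$$1\le z_i\le z_{i-1}-\varepsilon,\qquad z_i\le\omega_i\qquad(1\le i\le k),\tag{4}$$
where $z_0=\zeta_l+\varepsilon$.

The other conditions are read from a tree with schedules as follows.

- A sink adjacent to a free vertex has label $\infty$.
- A sink joined to $l$ by $e_i$ has label $(l,z_i,\circ)$ if $i\le k$, and $(l,z_k,\bullet)$ if $i=k+1$.
- An idle source is of kind *later* or *free* according as its neighbour is a source or a free vertex. Any other source is of kind *own*.

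**Lemma 5.** *The number of factorisations satisfying given conditions is the sum of $w(T)$ over all positive trees $T$, with a schedule at each source, that satisfy those conditions.*

*Proof.* Each $\tau_t$ joins two cycles of $\tau_{t-1}\cdots\tau_1\sigma$ or cuts one in two. Form a graph with a trivalent vertex for each transposition and a leaf for each end. Each cycle gives an edge from its creation to its destruction, weighted by its length. The components correspond to the orbits of $\langle\sigma,\tau_1,\dots,\tau_b\rangle$. There are $b+m+n$ vertices and $(3b+m+n)/2=b+m+n-1$ edges. So transitivity says exactly that this graph is connected and acyclic.

Consider a monotone transposition $(a\ s)$ with $s\in B_l$ and tail $z$. All earlier transpositions fix the points above $s$. Hence the later blocks are still cycles, and the *active* cycle, the one through $s$, has the form
$$(s,\ s+1,\ \dots,\ \max B_l,\ \dots).$$
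All other points are smaller than $s$. There are therefore two possibilities for $a$.

- It is any point of another cycle inside $B_1\cup\dots\cup B_l$. That cycle is joined to the active one.
- It comes after $\max B_l$ in the displayed cycle. The cycle is cut just before $a$. There is exactly one such $a$ for each new active length that is at least $z$ and less than the old length.

In both cases the active cycle retains $\max B_l$. Thus the monotone transpositions with $s\in B_l$ form a path starting at leaf $l$. Contract this path into $l$. Let $e_i$ be the cycle joined or cut off at its $i$th step, let $z_i$ be the tail at that step, and let $e_{k+1}$ be the last active cycle. Then $\omega_i$ is the active length after step $i$. We obtain a positive tree with schedules, and the conditions translate as stated.

Conversely, fix such data and build a factorisation by visiting the vertices in order. An edge $e$ entering source $l$ is a cycle made from earlier blocks, so there are $w_e$ ways to join it. By (4), there is one way to make each cut. The last edge is outgoing because $\omega_k>0$.

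At a free vertex, there are $w'w''$ ways to join cycles of lengths $w'$ and $w''$. There are $w$ ways to cut a cycle of length $w$ into an ordered pair of cycles of prescribed lengths. Altogether there are $w(T)$ choices. ∎

**Lemma 6.** *With allowance $\mu_l$, a source of degree $k+1$ has exactly $[\mu_l]_k$ schedules, whatever the weights of its edges.*

*Proof.* We use the cycle lemma [Ra]: if a sequence of integers has sum $-1$, exactly one of its rotations has all proper partial sums nonnegative. Indeed, let $S_1,S_2,\dots$ be the partial sums. The rotation starting after position $i$ works exactly when $S_h>S_i$ for $h<i$ and $S_h\ge S_i$ for $h>i$. This says that $i$ is the first position of the minimum.

Reversing and negating gives a second form: if the sum is $1$, exactly one rotation has all partial sums positive.

*Weak case.* Form all words from the $k+1$ distinct edges, with their values $x_i$, and $\mu_l-1$ identical letters of value 1. Each word has length $\mu_l+k$ and sum $-1$.

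A word whose proper partial sums are nonnegative must end in an edge. Number its edges in order, and let $\mu_l-z_i$ be the number of identical letters before $e_i$. The partial sum at $e_i$ is $\omega_i-z_i$. So these words are exactly the schedules, and their number is
$$\frac{(\mu_l+k)(\mu_l+k-1)\cdots\mu_l}{\mu_l+k}=[\mu_l]_k.$$

*Strict case.* Place the edges in distinct slots of a row numbered $\mu_l,\mu_l-1,\dots,0$. An empty slot has value 1, and a slot holding $e_i$ has value $1+x_i$. The sum is 1.

If all partial sums are positive, slot 0 must hold an edge. Number the edges in order and let $z_i$ be the slot of $e_i$. The partial sum there is $\omega_i-z_i+1$. So these placements are exactly the schedules, and their number is
$$\frac{(\mu_l+1)\mu_l\cdots(\mu_l+1-k)}{\mu_l+1}=[\mu_l]_k.\qquad∎$$

**Proof of Theorem 1.** Combine Lemmas 5 and 6. Counter-free conditions depend only on the tree, and positivity depends only on the chamber. ∎

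Each term of (1) is divisible by $\mu_1\cdots\mu_m$, since an idle source has an edge of weight $\mu_l$. This explains in genus zero the divisibility asked about in [Ha].

**Example.** For $m=n=2$ and $r=0$, either both sinks are attached to source 2, or one is attached to each source. With $x_+=\max(x,0)$, formula (1) gives
$$\frac{M_{p,q,0}}{\mu_1\mu_2}=\mu_2\pm1+(\mu_1-\nu_1)_++(\mu_1-\nu_2)_+=\max(\mu_1,\mu_2,\nu_1,\nu_2)\pm1.$$
The upper sign is the weak case. It gives the four polynomials computed in [Ha].

## 3. Proof of Theorem 2

Call an edge a *split edge* if it separates $X$ from $Y$. Let $T_X$ and $T_Y$ be the smallest subtrees of $T$ containing $X$ and $Y$. Together they contain every vertex, because each of the three branches at a free vertex contains an end. Hence $T$ has a split edge exactly when $T_X$ and $T_Y$ are disjoint, and it is then the unique edge joining them. Neither of its vertices is a leaf, since $|X|,|Y|\ge2$.

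In the difference of the two sums (1), only trees with a split edge and with all other edges positive survive. Take such a tree, with split edge $vv'$ and $v\in T_X$. Let $\rho$ be the product of all the factors in its term except the weight of $vv'$.

- If $v<v'$, the tree contributes $\delta\rho$ to $P_{C_+}$ and nothing to $P_{C_-}$.
- If $v>v'$, it contributes nothing to $P_{C_+}$ and $-\delta\rho$ to $P_{C_-}$.

Either way it contributes $\delta\rho$ to the difference.

Cut the split edge and end each half in a new sink. This is a bijection onto triples consisting of a positive tree for $(\mu_X;\nu_X,\delta)$, a positive tree for $(\mu_Y;\nu_Y,-\delta)$, and a shuffle of their free vertices. It preserves the conditions and the degrees of the sources, so $\rho$ is the product of the two resulting terms. This proves the first equality.

Now consider a positive tree for $(\delta,\mu_Y;\nu_Y)$ with $\delta>0$. The new source comes first, so all its edges leave it, and their weights sum to $\delta$. Near a generic point of the wall, all other positive resonance forms exceed $\delta$. The new source is therefore idle. Replacing it by a sink removes the factor $\delta$ from $w(T)$ and changes nothing else. Thus
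$$P(\delta,\mu_Y;\nu_Y)=\delta\,P(\mu_Y;\nu_Y,-\delta).\qquad∎$$

## 4. Arbitrary conditions

### 4.1 The polynomials

The *markers* of a source $l$ are its allowance and the endpoints $\alpha,\beta$ of all intervals of allowed tails in block $l$. Its *ceilings* are the forms $\lambda_Z$ with $Z\supsetneq\{l\}$. These include $0$ and every possible $\omega_i$ with $i\ge1$.

**Lemma 7.** *Fix a tree and an ordering of the edges at $l$. The number of solutions of (4) that satisfy the conditions is polynomial as long as the relative order of $0,\omega_1,\dots,\omega_k$ and the markers is fixed. If the inequality $z_j\le\omega_j$ is deleted, the same holds with $\omega_j$ omitted from this list.*

*Proof.* The listed numbers cut $\mathbb Z$ into half-open intervals. Apart from monotonicity, the constraints only specify the bounded intervals in which each $z_i$ may lie. A run of $h$ consecutive variables in an interval of length $L$ can be chosen in $[L]_h/h!$ ways. Multiply these numbers and sum over the allowed assignments to intervals. ∎

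By Lemmas 5 and 7, $M$ is polynomial in $\mu$, $\nu$ and the markers on each *cell*. A cell is specified by a chamber and by the position of each marker relative to the other markers and the ceilings of its source.

For fixed counters, each marker is a constant or $\mu_l$ minus a constant. Each ceiling is zero or a resonance form, and it differs from $\mu_l$ by a resonance form. So the points of $C$ where all resonance forms are large lie in one cell. This proves that $P_C$ exists.

### 4.2 The formula

For a set $Z$ of ends, define the following counts. The ends in $Z$ keep their conditions.

- $\mathrm{Out}_Z(\gamma)$ has ends $Z$ and a new sink of size $\lambda_Z$ with birth label $\gamma$. Write $\mathrm{Out}_Z(l,\circ)=\sum_z\mathrm{Out}_Z(l,z,\circ)$.
- For a source $l\notin Z$, $\mathrm{In}_Z(l,\zeta)$ has ends $Z$ and a new source of size $-\lambda_Z$, which takes the position of $l$. It has allowance $\zeta$, and both *later* and *free* are allowed.
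- $\mathrm{In}_Z(\infty)$ has ends $Z$ and a new source of size $-\lambda_Z$ that must be of kind *free*.

When $Z$ is a single end there are no transpositions, and we use two conventions. The count $\mathrm{Out}_{\{l\}}(l,z,\bullet)$ is 1 if $z=\zeta_l+\varepsilon$. For a sink $j$, the count $\mathrm{In}_{\{j\}}(l,\zeta)$ is 1 if $j$ allows the label $(l,\zeta+\varepsilon,\bullet)$. Otherwise these counts are 0.

For $\delta>0$, with $l$ running over the sources in $X$, put
$$F_X=\sum_l\Big(\mathrm{Out}_X(l,\circ)\,\mathrm{In}_Y(l,0)+\sum_{z=1}^{\delta}\mathrm{Out}_X(l,z,\bullet)\,\mathrm{In}_Y(l,z-\varepsilon)\Big),\tag{5}$$

$$G_X=\sum_l\ \sum_{\substack{X=X_1\sqcup X_2,\ l\in X_1\\ \omega:=-\lambda_{X_2}>0}}\ \sum_{\omega<y\le z\le\omega+\delta+\varepsilon}\mathrm{Out}_{X_1}(l,z,\bullet)\,\mathrm{In}^*_Y(l,z,y)\,\mathrm{In}_{X_2}(l,y-\varepsilon).\tag{6}$$

Here $\mathrm{In}^*_Y(l,z,y)$ is the part of $\mathrm{In}_Y(l,z-y+1-2\varepsilon)$ in which the new source is not idle, with the end conditions translated as follows:

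- a label $(l,x,\circ)$ is tested as $(l,x+y-1+\varepsilon,\circ)$;
- a label $(l,x,\bullet)$ is tested as $(l,y,\circ)$.

This is again a count with start and end conditions. It is zero if its allowance is not positive.

For $\delta<0$, define $F_Y$ and $G_Y$ by exchanging $X$ with $Y$ and $\delta$ with $-\delta$.

Every factor has fewer ends than the original problem, hence fewer transpositions. If the original conditions are Hahn's, then each factor is a sum or difference of counts with Hahn's conditions, by the table in Section 1.2.

In the last factor of (6), the allowance may exceed the size $\omega$ of the new source, by at most $\delta$. We define that factor by the sum in Lemma 5, which makes sense for any allowance. Near the wall this is ordinary polynomial continuation in the counter. Indeed, no ceiling of the new source lies within $\delta$ of $\omega$. After rescaling, the markers between the two ceilings nearest to $\omega$ can therefore be slid below $\omega$ without leaving the cell. So this factor too is a value of a polynomial of the smaller counting problem.

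### 4.3 Proof of Theorem 3

Let $U$ be any set of data $(\mu,\nu,\text{markers})$, with $(\mu,\nu)\in C_+\cup C_-$, on which:

- **(a)** every resonance form other than $\pm\delta$ exceeds $|\delta|$ in absolute value;
- **(b)** each marker of each source $l$ keeps its position relative to the other markers of $l$, and to the ceilings of $l$ other than $\pm\delta$ and $\mu_l\pm\delta$.

We prove that there is one polynomial $R$ such that, on $U$,
$$M=R+\begin{cases}\mathrm{Out}_X(\infty)\,\mathrm{In}_Y(\infty)+F_X-G_X&(\delta>0),\\ F_Y-G_Y&(\delta<0).\end{cases}\tag{7}$$

For fixed counters, (b) holds once the resonance forms other than $\pm\delta$ are large. Subtracting the two lines of (7) then gives (3). For variable counters, (7) gives the same formula for two cells adjacent across $\delta=0$.

Apply Lemma 5, and fix a tree with an ordering of the edges at each source. Call $(l,i,j)$ a *tie* if $0\le i$, $i+2\le j\le k+1$, and the branches at $l$ through $e_{i+1},\dots,e_j$ contain exactly the ends of $Y$ (if $l\in X$) or of $X$ (if $l\in Y$).

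A tie forces $T_X\cap T_Y=\{l\}$, and these subtrees then determine $i$ and $j$. So there is at most one tie, and a tie excludes a split edge.

The resonance form $\omega_j-\omega_i$ equals $\pm\delta$ only for a tie or a split edge at $l$. By (b) and Lemma 7, a source with neither contributes a polynomial factor on $U$. Terms with no tie and no split edge therefore go into $R$. The remaining terms fall into three disjoint cases. In the last two we may assume $l\in X$, by symmetry.

We shall *cut the source $l$ after step $i$*, as follows. The first piece keeps $l$ and the branches $e_1,\dots,e_i$, followed by a new sink of size $\omega_i$ with label $(l,z_i,\bullet)$. The second piece has a new source of size $\omega_i$ in position $l$, with the remaining branches and allowance $z_i-\varepsilon$. The inequalities (4) are shared out between the two pieces, and $w(T)$ is the product of their weights. Given a shuffle of the free vertices, the operation is reversible.

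**Case 1: a split edge between two free vertices.** As in Section 3, let $\rho_<$ and $\rho_>$ be the sums of these terms, without the weight of the split edge, over the trees with $v<v'$ and $v>v'$ respectively. Both are polynomials on $U$.

The contribution is $\delta\rho_<$ for $\delta>0$ and $-\delta\rho_>$ for $\delta<0$. Put $-\delta\rho_>$ into $R$. This leaves $\delta(\rho_<+\rho_>)$ for $\delta>0$, and zero for $\delta<0$. Cut the split edge, ending its halves in a new sink and a new idle source. This identifies the remainder with $\mathrm{Out}_X(\infty)\,\mathrm{In}_Y(\infty)$.

**Case 2: a split edge leaving a source $l$, or a tie $(l,i,k+1)$.** These terms vanish for $\delta<0$. For the split edge, its weight is $\delta$. For the tie, $i\ge1$ because $X\ne\{l\}$, and (4) requires $1\le z_i\le\omega_i=\delta$.

Let $\delta>0$. If the split edge is not the last edge at $l$, cut it as in Case 1. This gives the first term of (5). In the other terms the branches containing $Y$ are $e_{i+1},\dots,e_{k+1}$ for some $i\le k$, and cutting $l$ after step $i$ gives the second term of (5). The total is $F_X$.

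**Case 3: a tie $(l,i,j)$ with $j\le k$.** Here $\omega_j=\omega_i-\delta$. *Delete the inequality $z_j\le\omega_j$.* By uniqueness of the tie, (b) and Lemma 7, the resulting count is a polynomial on $U$. Put it into $R$.

For $\delta<0$ the deletion changes nothing, since $z_j\le\omega_i<\omega_j$.

For $\delta>0$ we must subtract the solutions with $z_j>\omega_j$. Put $\omega=\omega_j$, $z=z_i$ and $y=z_j$. These solutions satisfy
$$\omega<y\le z_{j-1}\le\dots\le z_{i+1}\le z-\varepsilon\le\omega+\delta.\tag{8}$$
Also $\omega>0$, because the resonance form $\omega_i$ is positive and so exceeds $\delta$ by (a).

Cut $l$ after steps $i$ and $j$. The two outer pieces are counted by the two outer factors of (6).

In the middle piece, delete the new sink and reduce the size of the new source from $\omega+\delta$ to $\delta$. Then $e_j$ becomes its last edge. This source is not idle, since $j-i\ge2$. Subtract $y-1+\varepsilon$ from $z_{i+1},\dots,z_{j-1}$, so that they range over
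$$[1,\ z-y+1-2\varepsilon]\subseteq[1,\delta].$$

For $i<h<j$, the bound $\omega_h$ becomes $\omega_h-\omega$. This is a resonance form other than $\pm\delta$, so by (a) it is either negative or greater than $\delta$. In view of (8), the old inequality $z_h\le\omega_h$ and the new one both say exactly that $\omega_h>\omega$.

The birth labels change as in the definition of $\mathrm{In}^*$. Each step is reversible and preserves the weights, so the middle piece is counted by $\mathrm{In}^*_Y(l,z,y)$. The total to be subtracted is $G_X$.

This proves (7), and hence Theorem 3. ∎

**Example.** Take $m=n=2$, $p=2$ and $\delta=\mu_1-\nu_1$. Require sink 2 to be born in block 2 with colour $\bullet$. The coefficients of $u^0$ are
$$F_X=\mu_1\mu_2\delta,\qquad G_X=F_Y=0,\qquad G_Y=\mu_1\sum_{h=1}^{-\delta}h.$$
The wall-crossing is therefore $\mu_1\mu_2\delta+\mu_1\delta(\delta-1)/2$. Without the condition, $F_Y=G_Y$ and the second term disappears, as Theorem 2 predicts.

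## 5. Proof of Theorem 4

Let $g,p,q,r$ be arbitrary. The first step adapts the ribbon graph argument of [GJV]. The second uses the standard subdivision relation for flows; see [Me].

Call a point of $\{1,\dots,d\}$ *essential* if it is moved by some $\tau_t$ or is first in its block. Each essential point begins a *run* of consecutive integers, which ends just before the next essential point or at $d$. If $x+1$ is not essential, both $\sigma$ and $\tau_b\cdots\tau_1\sigma$ send $x$ to $x+1$. So each run lies in one block and in one final cycle.

Shrink every run to a point. This preserves transitivity, the labelled cycles and all order relations among the $s_t$. The result is a factorisation of degree at most $2b+m$ in which every point is essential. Call it a *skeleton*. There are finitely many skeletons, and every factorisation arises uniquely from one by choosing arbitrary positive run lengths.

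Put $N=m+n$ and number the sinks $m+1,\dots,N$. In the ring of formal power series in the ratios $\xi_i/\xi_{i+1}$, set
$$f_{ij}=\sum_{h\ge1}(\xi_i/\xi_j)^h\qquad(1\le i<j\le N).$$
Give a point of a skeleton the factor $f_{ij}$ if it lies in block $i$ and in the cycle of sink $j$. Multiply over its points and sum over all skeletons. Then $M_{p,q,r}(\mu;\nu)$ is the coefficient of
$$\xi_1^{\mu_1}\cdots\xi_m^{\mu_m}\,\xi_{m+1}^{-\nu_1}\cdots\xi_N^{-\nu_n}$$
in this fixed polynomial in the $f_{ij}$.

For $i<j<k$, comparing the two summation indices gives $f_{ij}f_{jk}=f_{ik}(f_{ij}+f_{jk}+1)$. Use this as the rewriting rule
$$f_{ij}f_{ik}\ \longrightarrow\ f_{ij}f_{jk}-f_{ik}f_{jk}-f_{ik}.$$
If $f_{ij}$ is given degree $N-i$, the rule lowers degrees, so the rewriting terminates. In each remaining monomial $\prod_e f_e^{k_e}$, with all $k_e\ge1$, every vertex has at most one larger neighbour. Its graph on $\{1,\dots,N\}$ is therefore a forest.

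A disconnected forest contributes only if some resonance form vanishes, so it contributes nothing inside a chamber. For a connected forest, the exponent along each edge $e$ is forced to be the resonance form $w_e$ of the side containing its smaller vertex. The contribution is
$$\prod_e\binom{w_e-1}{k_e-1}$$
if all $w_e>0$, and zero otherwise. This is a polynomial on each chamber. ∎
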